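# Closest approach to the saddle focus and the number of small oscillations in a model with bent-slow manifold geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ananthakrishna model of jerky flow has mixed mode oscillations that appear to approach a homoclinic orbit without reaching it. We prove that the approach is incomplete when the time scales are widely separated, for an explicit range of their ratio with a discrete set removed. After every large pulse, an orbit turns away from the saddle focus at a distance given by a single transcendental equation. The same equation gives the number of small amplitude oscillations and their growth ratio, with no fitted constant. A direct connection to the saddle focus is excluded all the way to the Hopf bifurcation. The obstruction is that the returning orbit of the reduced flow cannot be continued analytically around the fold point.

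## 1. Introduction

Mixed mode oscillations of type $L^s$ alternate $L$ large loops with $s$ small ones. A sequence $1^s$ with increasing $s$ suggests a homoclinic orbit to a saddle focus [3]. Often no such orbit is found, a situation known as an incomplete homoclinic scenario [4]. Computation alone does not settle the matter easily. In the Koper model, for example, Guckenheimer and Lizarraga [8] located the missing orbit numerically two decades after it was first sought.

Such oscillations are often organized by a fixed point crossing a fold of a slow manifold, called a folded saddle-node of type II [5]. Krupa and Wechselberger [7] applied Neishtadt's method of complex time paths [6] to this singularity. They obtained a way-in/way-out function describing the maximal delay expected for generic solutions. To apply it to a given model, one must still show that the orbit supplied by the global return does not stay longer. In a related planar problem, Kristiansen and Szmolyan [9] showed that weak stable manifolds near a saddle-node are governed by whether its centre manifold is analytic.

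Rajesh and Ananthakrishna [1] found an incomplete approach to homoclinicity in a model of the Portevin-Le Chatelier effect [2]. They estimated the largest $s$ at a given strain rate from the eigenvalues $\rho\pm i\omega$ of the fixed point and an initial amplitude extrapolated from computed orbits. They attributed the incompleteness to the finite rate at which $\rho/\omega$ softens. Their argument is numerical and heuristic, and we know of no later proof.

Here we give a proof in a singular limit of the full four-dimensional model, and derive the quantities that had to be fitted. The complex paths and the function $h$ below follow [6,7]. The new ingredients are the global return, a criterion that excludes a longer delay, and the verification of that criterion.

Section 2 describes the model and Section 3 states the result. Section 4 treats the return after a pulse, and Section 5 the small oscillations. Section 6 contains the discussion.

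## 2. The model for jerky flow

The densities $x,y,z$ of mobile, immobile and solute-laden dislocations and the stress $\phi$ obey

$$\dot x=\phi^mx-ax-b_0x^2-xy+y,\qquad \dot y=b_0(b_0x^2-xy-y+az),$$
$$\dot z=c(x-z),\qquad \dot\phi=d(e-\phi^mx),$$

where $e$ is the applied strain rate. Multiply time by $a$ and put

$$X=\frac{b_0x}{a},\quad Y=\frac ya,\quad Z=\frac{b_0z}{a},\quad p=\frac{\phi^m}{a},$$
$$\kappa=\frac{a^{1-1/m}d}{b_0},\quad \varepsilon=\frac{b_0}{a},\quad \gamma=\frac{c}{a\kappa},\quad E=\frac{b_0e}{a^2}.$$

With $\Delta=p-1-X-Y$ and $G(p)=mp^{1-1/m}$, the equations become

$$X'=\Delta X+\varepsilon Y,\qquad Y'=X^2-(X+\varepsilon)Y+Z,$$
$$Z'=\kappa\gamma(X-Z),\qquad p'=\kappa G(p)(E-pX).\tag{1}$$

We fix $m>1$, $\gamma>0$ and $\varepsilon_0=\varepsilon/\kappa>0$, and let $\kappa\to0$. Thus $b_0\to0$ with $c\propto b_0$ and $d\propto b_0^2$.

Both $X$ and $Y$ are fast in this limit. For $\kappa=0$ their rest points with $X>0$ satisfy

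$$\Delta=0,\qquad 2X^2-(p-1)X+Z=0.$$

The Jacobian there has trace $-2X$ and determinant $X(4X+1-p)$. The sheet $4X>p-1$ is therefore attracting, and it ends at a fold.

For $\varepsilon=0$ the fixed point is $X=Z=\xi$, $Y=1+\xi$, $p=2+2\xi$, where $E=2\xi(1+\xi)$. It crosses the fold when $E=3/2$, at the point

$$O=(\tfrac12,\tfrac32,\tfrac12,3).$$

We keep the name $\xi$ for its $X$ coordinate when $\varepsilon>0$, and write

$$G_0=G(3),\qquad J=3G_0+2\gamma.$$

Near $O$ the fixed point has one eigenvalue close to $-1$, one negative eigenvalue of order $\kappa$, and a further pair (Section 5.1). It is a saddle focus when this pair is $\rho\pm i\omega=\Omega e^{\pm i\theta}$ with $0<\theta<\pi/2$. This is the window

$$E=\tfrac32-8\Omega\cos\theta+O(\kappa),\qquad \Omega=(\tfrac12+o(1))\sqrt{J\kappa}.$$

Its end $\theta=\pi/2$ is the Hopf bifurcation at high strain rate.

## 3. Summary of results

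A large loop begins with the collapse of the mobile density onto the branch called $S_2$ in [1]. We represent this stage by an arbitrary compact set

$$\mathcal P\subset\{0\le X\le1,\ \ 1\le p\le Y,\ \ Z>0,\ \ XY\le Z\}.$$

The fast orbit leaving $O$ has $X\to0$, $XY\to0$ and $Y\to\infty$, so it passes through such a set.

Let $\psi$ be the unique root in $(\theta,\pi/2)$ of

$$\cos\psi+\theta\sin\theta+\cos\theta\,\ln(2\cos\theta-2\cos\psi)=0.\tag{2}$$

Let $\mathcal B$ be the ball of radius $M\sqrt\kappa$ about the fixed point, where $M$ is a sufficiently large constant.

**Theorem.** *For each $m>1$ there are a number $\gamma_c$ with*

$$\tfrac12(m-1)3^{1-1/m}\le\gamma_c\le\tfrac12m\,3^{1-1/m}$$

*and a set $\mathcal E\subset(0,\gamma_c)$, with no accumulation point except possibly $0$, such that the following holds for $\gamma\in(0,\gamma_c)\setminus\mathcal E$. For small $\kappa$, every orbit starting in $\mathcal P$ enters $\mathcal B$, and its first visit has these properties.*

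*(i) Uniformly for $\theta$ in compact subsets of $(0,\pi/2)$, the visit ends in finite time, and the largest value of $Z$ during it satisfies*

$$\xi-Z_{\max}=\left[\frac{2J(\cos\theta-\cos\psi)}{5G_0-2\gamma}+o(1)\right]\Omega.\tag{3}$$

*(ii) With the same uniformity, the number of local maxima of $x$ during the visit is*

$$s=\left[\frac{\tan\psi}{4\pi}+o(1)\right]\ln\frac1\kappa.\tag{4}$$

*(iii) Given $\theta_0>0$, for all sufficiently small $\kappa$ and all $\theta\in[\theta_0,\pi/2)$, the orbit cannot remain in $\mathcal B$ and tend to the fixed point with $z$ increasing monotonically.*

Parts (i) and (ii) apply to every periodic or chaotic orbit after each of its pulses. Part (iii) excludes the direct loop on which a sequence $1^s$ would accumulate. It includes the narrow range near the Hopf point where the Shilnikov inequality holds.

We use three standard facts.

- An orbit starting in the basin of an attracting sheet follows the reduced flow on compact arcs [10].
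- Near $O$ there is a three-dimensional centre manifold of any finite smoothness, with a foliation by strong stable leaves along which orbits approach it exponentially [10].
- A bounded, sufficiently slowly varying matrix with spectrum in $\operatorname{Re}\lambda\le-c<0$ has an exponentially decaying evolution operator [11].

Uniform statements are proved along arbitrary sequences $\kappa\to0$ on which $\theta$ converges.

## 4. Mechanism of the return

### 4.1 The relaxation pulse

Put $H(p)=p^{1/m-1}/(m-1)$ and $W=Z-\gamma H(p)$. Then (1) gives exactly

$$W'=\kappa n,\qquad n=\gamma(E/p-Z).\tag{5}$$

For $E=3/2$, the reduced flow on the attracting sheet is

$$\dot Z=\gamma(X-Z),\qquad \dot p=G(p)(\tfrac32-pX),\qquad 4X=p-1+\sqrt{(p-1)^2-8Z}.\tag{6}$$

For large $p$ and bounded $W$, both $dW/dp$ and its Lipschitz constant in $W$ are $O(p^{1/m-3})$, which is integrable. Hence there is a unique orbit $\Gamma$ of (6) with $W\to0$ as $p\to\infty$, and it depends analytically on $\gamma$. Orbits starting at $p=P$ with $W\to0$ as $P\to\infty$ converge to it.

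**Lemma 1.** *As $\kappa\to0$ and $E\to3/2$, orbits starting in $\mathcal P$ converge uniformly to every compact arc of $\Gamma$ in the attracting sheet.*

*Proof.* Fix a large $P$. Write $o_P(1)$ for quantities that are small when $P$ is large and $\kappa$ is then taken small.

*Pinning.* For $\kappa=0$ the inequalities defining $\mathcal P$ persist. Indeed $Y'\ge0$, $X'\le-X$, and $(XY)'=Z\Delta+X^3\le0$ when $XY=Z$. Thus $X\to0$, $XY\to0$ and $Y\to\infty$.

Fix $T$. Since $(p^{1/m})'\le2\kappa$, for $t\le T/\kappa$ we have $p\le p_T$ and $Z\ge Z_T>0$, with constants independent of $\kappa$. At some fixed time $t_0$, and for small $\kappa$, we have $Y>2p_T$ and $2p_TX<Z_T/2$.

While $Y\ge2p_T$ we have $X'\le-\frac Y2(X-2\varepsilon)$, so $X\le2\varepsilon+X(t_0)e^{t_0-t}$. This makes $Y'>0$ at $Y=2p_T$, so both bounds persist. By time $T/\kappa$, therefore, $p^{1/m}$ has gained $ET+o(1)$, $Z$ has been multiplied by $e^{-\gamma T}+o(1)$, and $X=o(1)$. Choose $T$ so that $p>2P$ and $Z<1/P$ at that time.

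Until $p$ returns to $P$, Eq. (5) gives $W'\le\kappa\gamma(E/P-W)$. Hence $-\gamma H(P)\le W\le2/P$, and both $W$ and $Z$ are $o_P(1)$.

*Ignition.* Let $t_*$ be the first later time at which $pX=1$. Until then $p$ increases, and $N=Y-X+2Z/(\kappa\gamma)$ satisfies

$$N'=-(p-3-2X)X-2\varepsilon Y-Z\le-\kappa\min(2\varepsilon_0,\gamma/2)\,N.$$

Initially $N=O(1/\kappa)$. So, unless $t_*$ comes sooner, $Y\le2$ after a time $O(\kappa^{-1}\ln(1/\kappa))$, and then $X'\ge X+\varepsilon Y$.

At that stage $Z$ still exceeds a fixed power of $\kappa$. So do $Y$ and $X$ two time units later, and $t_*$ follows within a time $O(\ln(1/\kappa))$. Consequently $p(t_*)=O(\ln^m(1/\kappa))$. From $(pX)'\ge0$ and $Y\le p-\Delta$ we obtain $\Delta(t_*)\ge-o(1)$.

*Burst.* We have

$$\Delta'=p'-Z+X(p-1-2X-2\Delta).\tag{7}$$

Put $\hat X=X/p$, $\hat\Delta=\Delta/p$ and $d\ell=X\,dt$. Suppose that $pX\ge\frac12$, that $P\le p\le2p(t_*)$, and that $\hat X,\hat\Delta$ are bounded. Then

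$$\hat X_\ell=\hat\Delta+o_P(1),\qquad \hat\Delta_\ell=1-2\hat X-2\hat\Delta+o_P(1),\qquad (\ln p)_\ell=o(1).$$

This is a small perturbation of a stable linear focus at $(\frac12,0)$. The linear solution starting at $(0,b)$, with $0\le b\le1$, is

$$\hat X=\tfrac12-e^{-\ell}\left[\tfrac12\cos\ell+(\tfrac12-b)\sin\ell\right].$$

It increases for $0<\ell<\pi/2$ and exceeds $1/3$ afterwards.

The condition $pX\ge\frac12$ is not lost at the start. While $\hat X,\hat\Delta\le1/10$, Eq. (7) gives $\Delta'\ge1/4$. So $\Delta$ becomes positive in a time $o(1)$, and $X$ then grows until $\hat X=1/10$, which takes a bounded $\ell$. Thereafter comparison with the linear solution keeps $\hat X\ge1/20$, and $p$ decreases to $P$.

On arrival, $(\hat X,\hat\Delta)=(\frac12,0)+o_P(1)$, which is in the basin of the attracting sheet. The orbit then follows (6) from $p=P$, $W=o_P(1)$. Let $P\to\infty$. ∎

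### 4.2 Approach to the fold

Let $\gamma\le G_0/2$. While $Z<\frac12$ we have $X>\sqrt{Z/2}>Z$, so $Z$ increases along $\Gamma$. The fold $p=1+\sqrt{8Z}$ cannot be reached in this range, because on it

$$\big(p-\sqrt{8Z}\big)^{\cdot}=(\tfrac12-X)\big[(p+2)G(p)-2\gamma\big]>0.$$

Thus $\Gamma$ is a graph over $0<Z<\frac12$, depending continuously on $\gamma$.

Call $\gamma$ *admissible* if this graph meets $p<3$. This is an open condition. Since $\dot p<0$ when $p=3$ and $Z<\frac12$, the orbit then stays in $1+\sqrt{8Z}<p<3$ and ends at $O$.

*Every $\gamma<\frac12(m-1)3^{1-1/m}$ is admissible.* In this range $W_O=\frac12-\gamma H(3)$ is positive. The function

$$f(p)=W_O+\gamma H(p)-\frac3{2p}$$

vanishes at $p=3$ and tends to $W_O$ at infinity. Its derivative $p^{-2}(\frac32-\gamma p^{1/m}/m)$ changes sign once, from positive to negative. Hence $f\ge0$ for $p\ge3$.

There $\zeta=W_O-W$ satisfies $\dot\zeta=\gamma(f-\zeta)\ge-\gamma\zeta$. So $\zeta$ stays positive, and this forces $Z<\frac12$. Also $pX-\frac32\ge\mathrm{const}\cdot\sqrt{p-3}$, so $p$ reaches $3$ in finite time, with $Z<\frac12$.

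*The value $\gamma=G_0/2$ is not admissible.* On $\Gamma$, $pZ\to\infty$ as $p\to\infty$. On the curve $pZ=\frac32$, $p>3$, we have

$$(pZ)^{\cdot}=(pX-\tfrac32)(\gamma-G(p)Z)>0.$$

Hence $Z\ge\frac12$ by the time $p=3$.

Define $\gamma_c$ as the smallest value that is not admissible. It obeys the bounds in the theorem.

Multiplying (6) by $4X+1-p$ gives

$$\dot X=X\big[G(p)(\tfrac32-pX)-\gamma(2+2X-p)\big],\qquad \dot p=(4X+1-p)G(p)(\tfrac32-pX).$$

Here $O$ is a saddle-node with nonzero eigenvalue $-J/2$. Its strong separatrix, $p-3\simeq12G_0(X-\frac12)^2/J$, lies in $p>3$. For $\gamma<\gamma_c$, the orbit $\Gamma$ therefore arrives along the centre direction and has the Taylor expansion of the centre manifold.

To first order in $\zeta$,

$$X=\tfrac12+X_1\zeta,\quad p=3+p_1\zeta,\quad Z=\tfrac12+\tfrac12p_1\zeta,\quad n=k\zeta,\quad 4X+1-p=2B_1\zeta,$$

where

$$p_1=-\frac{6G_0}J,\quad X_1=\frac{3G_0(G_0-2\gamma)}{J^2},\quad k=\frac{4\gamma G_0}J,\quad B_1=\frac{3G_0(5G_0-2\gamma)}{J^2}.\tag{8}$$

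### 4.3 The exceptional values

Near $O$, the stress $p$ on the slow manifold is an analytic function of $(X,\zeta)$. Put $X=\frac12+\zeta(X_1+\eta)$ and $q=1/\zeta$. The reduced flow becomes

$$\frac{d\eta}{dq}=-A\eta+r(q,\eta),\qquad A=\frac J{4kB_1}>0.\tag{9}$$

The remainder $r=O(|q|^{-1}+|\eta|^2)$ is analytic in $(1/q,\eta,\gamma)$.

We construct the classical sectorial solution [12]. On the half plane $\operatorname{Im}(qe^{-i\pi/4})<-M_0$, with $M_0$ large, the equation

$$\eta(q)=\int_0^\infty e^{-Ate^{i\pi/4}}\,r\big(q-te^{i\pi/4},\eta(q-te^{i\pi/4})\big)\,e^{i\pi/4}\,dt$$

is a contraction on small bounded analytic functions, locally uniformly in complex $\gamma$. Its solution $\eta_+$ solves (9) and is analytic in $\gamma$.

The half plane contains the distant parts of the positive axis and of the ray $\arg q=-3\pi/5$. On that ray $\eta_+$ is the only small solution, since the difference of two small solutions grows exponentially as $\operatorname{Re}q\to-\infty$.

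Let $\mathcal E$ be the set of $\gamma\in(0,\gamma_c)$ for which $\Gamma$ coincides with $\eta_+$.

**Lemma 2.** *The set $\mathcal E$ has no accumulation point in $(0,\gamma_c]$. If $\gamma\notin\mathcal E$, then $\Gamma$ has no analytic continuation to a small sector $0\le\arg\zeta<2\pi/3$ on which $\eta\to0$.*

*Proof.* The second statement follows from uniqueness on the ray.

For the first, note that $\mathcal E$ is locally the zero set of an analytic function of $\gamma$, namely the difference of the two solutions at a fixed large real $q$. It is therefore either discrete or all of $(0,\gamma_c)$.

Suppose points of $\mathcal E$ tend to $\gamma_c$. The construction of $\eta_+$ is uniform near $\gamma_c$. By (8), the corresponding orbits $\Gamma$ then meet a fixed compact subset of $\{p<3,\ Z<\frac12\}$. By continuity $\gamma_c$ would be admissible, which is a contradiction. ∎

## 5. Mixed mode oscillations

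### 5.1 Local equations

Now let $\zeta$ be the value of $W$ at the fixed point minus $W$, and put $u=(X,Y,p)$. The system takes the form

$$u'=F(u,\zeta),\qquad \zeta'=-\kappa n(p,\zeta).$$

There is a cubic polynomial $U(\zeta)$ through the fixed point, analytic in $(\kappa,E)$, such that

$$F(U,\zeta)+\kappa n\,U_\zeta=\big(O(\zeta^4),\,O(\zeta^4),\,\kappa\,O(\zeta^4)\big).$$

To see this, divide the third equation by $\kappa$ and compare powers of $\zeta$. At $(\kappa,E)=(0,\frac32)$ the first order is solved by (8). At each order $j$ the linearized system is triangular. The first two equations fix $p_j$ and $X_j+Y_j$, and the third contains $X_j$ with coefficient $-3G_0$. The implicit function theorem therefore applies. At $(0,\frac32)$, $U$ is the cubic Taylor polynomial of $\Gamma$.

The equation for $v=u-U(\zeta)$ has a linear part $\mathsf A(\zeta)$ whose third row has the form $\kappa\mathsf a^T$. One eigenvalue of $\mathsf A$ is $\lambda_3\simeq-1$. The other two solve

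$$\lambda^2+B\lambda+\kappa D=0.$$

The trace and determinants give $D\simeq J/4$, $B\simeq B(0)+B_1\zeta$ and $B(0)\simeq(E-\frac32)/4$. The fixed point has the eigenvalues of $\mathsf A(0)$ together with $-\kappa(k+o(1))$, as stated in Section 2.

Let $\Pi$ be the spectral projection for the two small eigenvalues, and set

$$w_1=-\mathsf a^T\Pi v/D,\qquad w_2=e_3^T\Pi v.$$

Let $w_3$ be the coordinate of $(1-\Pi)v$. The identity $(\mathsf A^2+B\mathsf A+\kappa D)\Pi=0$ gives the linear part of (10) below, and shows that $w_1,w_2$ are independent. Also $e_3^T\Pi=e_3^T+O(\kappa)$. Hence, for $|w|=O(|\zeta|)$,

$$w_1'=-Bw_1+w_2+O(R),\quad w_2'=-\kappa Dw_1+O(\kappa R),\quad w_3'=\lambda_3w_3+O(R),\tag{10}$$

where $R=\kappa|\zeta||w|+|w|^2+|\zeta|^4$.

We use $\tau=-\ln\zeta$ as a complex independent variable, and define

$$\nu=-\cos\theta+\frac{B_1\zeta}{2\Omega},\qquad \varrho=|\zeta|+\sqrt\kappa,\qquad \|w\|=|w_1|+\frac{|w_2|}\varrho+|w_3|.$$

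Write $\nu=-\frac12(\mu+1/\mu)$. This maps the upper half of the unit $\mu$ disc onto the upper half $\nu$ plane. With $\alpha=\arg\mu$, the region $\operatorname{Re}\nu>0$ corresponds to $\alpha>\pi/2$.

The small eigenvalues are as follows.

- For bounded $\nu$: $\lambda_1\simeq\Omega\mu$ and $\lambda_2\simeq\Omega/\mu$.
- In the *far zone*, where $|\nu|$ is large and $|\zeta|$ small: $\lambda_1\simeq-\kappa D/(B_1\zeta)$ and $\lambda_2\simeq-B_1\zeta$.

Away from $\nu=\pm1$ we have $|\lambda_1|\asymp\kappa/\varrho$ and $|\lambda_2|\asymp|\lambda_1-\lambda_2|\asymp\varrho$. The mode amplitudes

$$v_1=\frac{w_2+\lambda_1w_1}{\lambda_1-\lambda_2},\qquad v_2=\frac{w_2+\lambda_2w_1}{\lambda_2-\lambda_1},\qquad v_3=w_3$$

then satisfy $\max|v_j|\asymp\|w\|$.

The remainders in (10) contribute $\lambda_jO(R/\varrho)$ to $v_j'$. The change of the eigenvectors contributes $O(\kappa)\|w\|=\lambda_jO(\varrho)\|w\|$. If $\|w\|\le|\zeta|^2$, then also $\tau'=\kappa k(1+O(\varrho))$. Altogether,

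$$\kappa k\,\frac{dv_j}{d\tau}=\lambda_j\big(v_j+O(\varrho|\zeta|^2)\big),\qquad j=1,2,3.\tag{11}$$

Fix a small $\sigma$. Call the solution *good* at a point if $|v_j|\le\sigma|\zeta|^2$ for all $j$. This implies $\|w\|\le\frac12|\zeta|^2$.

Call mode $j$ *damped* on an oriented arc if $\operatorname{Re}(\lambda_jd\tau)\le-c|\lambda_jd\tau|$, with $c>0$ independent of $\kappa$.

**Lemma 3.** *Consider a continuous family of curves that stay away from $\nu=\pm1$ and on which $\varrho/c$ is sufficiently small. Suppose that, for each $j$, every point of each curve is reached along that curve by a damped arc from a point where $|v_j|\le\sigma|\zeta|^2$. If the solution is good on the first curve, it continues analytically to all the curves and is good on them.*

*Proof.* Put $r_j=|v_j|/|\zeta|^2$. Since $|\lambda_j|/\kappa\ge\mathrm{const}/\varrho$, Eq. (11) gives on a damped arc

$$\frac{dr_j}{|d\tau|}\le-\frac{c|\lambda_j|}{\kappa k}\left(r_j-\frac{C\varrho}c\right).\tag{12}$$

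So the bound $r_j\le\sigma$ propagates along the arc. If the solution is good on one curve, it continues along nearby curves with $\|w\|\le|\zeta|^2$, and (12) makes it good there too. Goodness is also a closed condition. ∎

The initial bound for one mode may come from the estimate already obtained for another. In the far zone we use only fixed margins $c$. For bounded $\nu$ any margin suffices, since $\varrho\to0$.

### 5.2 The exit point

Let $\theta$ tend to a limit in $(0,\pi/2)$. For bounded $\nu$ we have $d\tau=d\Phi/\mu$, where

$$\Phi(\mu)=\int_0^\mu\frac{(1-t^2)\,dt}{1-2t\cos\theta+t^2}.$$

Put $h=\operatorname{Re}\Phi$. We need three properties.

**(a)** The derivative $\Phi'$ is the mean of the two functions $(1+\mu e^{\pm i\theta})/(1-\mu e^{\pm i\theta})$, so $\operatorname{Re}\Phi'>0$ in the disc. Thus $h>0$ on $(0,1]$, and $\operatorname{Im}\mu$ increases along the level curves of $h$ oriented by $d\mu=i/\Phi'$.

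**(b)** At $\mu=ir$ we have $\operatorname{Re}(i/\Phi')=2r\cos\theta/(1+r^2)>0$. The level curves therefore cross the imaginary axis from left to right, and $h(ir)$ decreases from $0$.

**(c)** On the unit circle, $\Phi'(e^{i\alpha})=i\sin\alpha/(\cos\theta-\cos\alpha)$. Hence $h\ge h(1)>0$ for $0\le\alpha<\theta$. For $\theta<\alpha\le\pi/2$, $h$ decreases from $+\infty$ to $h(i)<0$, and integration gives

$$h(e^{i\alpha})=-\cos\alpha-\theta\sin\theta-\cos\theta\,\ln(2\cos\theta-2\cos\alpha).$$

Its unique zero is the root $\psi$ of (2).

A *$\chi$-line* is a curve on which $d\Phi$ has the direction $e^{i\chi}$. Level curves of $h$ have $\chi=\pi/2$. A $\chi$-line crosses the circle outwards at $e^{i\alpha}$, $\alpha>\theta$, when $\sin(\chi-\alpha)>0$. Along it, the three quantities $\operatorname{Re}(\lambda_jd\tau)$ have the signs of

$$\cos\chi,\qquad \cos(\chi-2\alpha),\qquad -\cos(\chi-\alpha).\tag{13}$$

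**Step 1: the attracting region.** By Lemma 1 and $\Gamma-U=O(\zeta^4)$, the orbit is good at a small fixed real $\zeta_1$. Before that it stays a fixed distance from the fixed point.

All modes are damped along the real axis for $\nu\ge2$. In the far zone they are also damped along the spirals $d\tau\propto e^{-i\pi/12}$, as far as $\arg\zeta=\pi/3$. So the orbit is good on this sector. Moreover (12) gives $r_j=o(1)$ at bounded real $\nu\ge2$.

Any point with $\operatorname{Re}\nu>0$ and $\operatorname{Im}\nu\ge0$ can be reached from the real axis by a spiral of small pitch at large $|\nu|$, followed by a ray towards $\zeta=0$. In the variables $(w_1,w_2/\Omega)$, the linear part of (10) is asymptotically $\Omega\left(\begin{smallmatrix}-2\nu&1\\-1&0\end{smallmatrix}\right)$. Along these curves this matrix times $d\tau$ is stable and slowly varying, even at $\nu=1$. Since $R=O(\kappa^2)$, we get $\|w\|=o(\kappa)$ on compact subsets of $\operatorname{Re}\nu>0$.

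**Step 2: the orbit stays until $\psi$.** Fix a small $r_0$ and then a much smaller $\delta$. Take the lines with $\chi=\pi/2+\delta$ that start at

$$\mu=re^{i(\pi/2+\delta/4)},\qquad r_0\le r\le1.$$

They are close to level curves of $h$. By (a)–(c) they stay in $\delta<\alpha\le\pi/2+\delta/4$ and end transversally on the unit circle. The line with $r=1$ is a single point, and all the starting points are good by Step 1.

By (13), modes 1 and 3 are damped forwards and mode 2 is damped backwards. The end point has real $\zeta$, and there $v_2=\bar v_1$. So the bound on $v_1$ supplies the bound on $v_2$, and Lemma 3 applies.

Letting $r_0,\delta\to0$, the orbit is good on every compact subset of $\{0<\alpha\le\pi/2,\ h<0\}$. In particular, it is good on the real axis from $\nu=\frac12$ down to $\nu=-\cos\psi+o(1)$.

**Step 3: the orbit cannot stay longer.** Suppose it is good on the real axis as far as $\mu=e^{i\psi'}$, where $\theta<\psi'<\psi$. Then $h(e^{i\psi'})>0$.

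Take a spiral $\mathcal S$ with $d\tau\propto e^{-i\pi/4}$, running from $\arg\zeta=\pi/3$ to $\arg\zeta=2\pi/3$ at $|\nu|\asymp L$, with $L$ large. Write $\beta=\arg\zeta$. On $\mathcal S$, the real parts of $\lambda_1d\tau$ and $\lambda_2d\tau$ have the signs of $-\cos(\beta+\pi/4)$ and $-\cos(\beta-\pi/4)$. So modes 2 and 3 are damped forwards and mode 1 backwards.

The spiral crosses $\operatorname{Re}\nu=0$ once, at a point where $h<0$. Let $Q$ move along $\mathcal S$ from just beyond this crossing to the end of $\mathcal S$. Consider the curve that follows $\mathcal S$ to $Q$ and then follows the line with $\chi=\pi/2-\delta$ to the unit circle.

On $\mathcal S$ we have $h=O(1/L)$. For large $L$ and then small $\delta$, properties (a)–(c) show that this line stays in $0<\alpha<\pi/2-\delta$ and ends at an angle larger than $\psi'$. Its end point is therefore good by assumption. By (13), mode 3 is damped forwards on the line, and modes 1 and 2 backwards.

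Thus $v_3$ is controlled from the start of the curve, $v_1$ from its end, and $v_2$ from both ends. The first curve of the family lies in the region covered by Steps 1 and 2. By Lemma 3, the orbit is good on all of $\mathcal S$.

Now enlarge the spiral continuously up to a small fixed value of $|\zeta|$. Join its end to the end of $\mathcal S$ by the ray $\arg\zeta=2\pi/3$. On this ray, directed inwards, mode 3 is damped forwards and modes 1 and 2 backwards. Lemma 3 applies in the same way.

We conclude that $u-U=O(\zeta^2)$ on a sector

$$0\le\arg\zeta\le2\pi/3,\qquad \mathrm{const}\cdot\sqrt\kappa\le|\zeta|\le\mathrm{const},$$

and on its mirror image. On the real axis $u\to\Gamma$ by Lemma 1. Vitali's theorem then continues $\Gamma$ to $|\arg\zeta|<2\pi/3$, with $\eta=O(\zeta)$. This contradicts Lemma 2.

### 5.3 Counting the small oscillations

Let $t_1$ be the first time after $\nu=\frac12$ at which the orbit ceases to be good. Steps 2 and 3 give $\nu(t_1)\to-\cos\psi$. Since mode 3 is damped, $|v_1(t_1)|=\sigma\zeta^2\asymp\kappa$.

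Inside $\mathcal B$ and before $t_1$, Eq. (10) gives $w_3=O(\kappa^2)$. Hence

$$u'=-\kappa k\zeta\,U_\zeta+O(\sqrt\kappa\,\|w\|)+o(\kappa^{3/2}).$$

The first term dominates, because $\|w\|=o(\kappa)$ for $\nu\ge\frac12$ and $\sigma$ is small. As $X_1>0$, both $x$ and the distance to the fixed point decrease until $t_1$.

The orbit has spent a time of order $1/\kappa$ near $O$, so it is exponentially close to the centre manifold. Eliminating $\Delta$ from (7) gives, to leading order,

$$X'=-\tfrac12\big[2X^2-(p-1)X+Z\big].$$

This fixes the quadratic term in (10). Put $\tilde x=(X-U_X(\zeta))/\Omega$, and let dots now denote derivatives with respect to $\Omega t$. For bounded $\tilde x,\dot{\tilde x}$ we obtain

$$\ddot{\tilde x}+2(\nu+\tilde x)\dot{\tilde x}+\tilde x=O\big(\sqrt\kappa\,(|\tilde x|+|\dot{\tilde x}|)+\kappa\big),\qquad \dot\nu=O(\sqrt\kappa),\tag{14}$$

with smooth remainders.

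Define a complex amplitude $\mathcal A$ by $\tilde x=\operatorname{Re}\mathcal A$ and $\dot{\tilde x}=\operatorname{Re}(e^{i\psi}\mathcal A)$. At $t_1$ we have $|\mathcal A|\asymp\sqrt\kappa$. Until $|\mathcal A|$ reaches a small fixed value $\delta$,

$$\dot{\mathcal A}=\big(e^{i\psi}+O(\delta)+o(1)\big)\mathcal A.\tag{15}$$

This stage lasts a scaled time $O(\ln(1/\kappa))$, so $\nu$ changes only by $o(1)$. The number of turns made by $\mathcal A$ is

$$\big(1+O(\delta)+o(1)\big)\frac{\tan\psi}{2\pi}\ln\frac1{\sqrt\kappa}.$$

Each turn gives one maximum of $x$, apart from a bounded total discrepancy. Indeed, for $j=2,3$ the $j$-th derivative of $X/\Omega$ equals $\operatorname{Re}(e^{ij\psi}\mathcal A)$ up to an error $(O(\delta)+o(1))|\mathcal A|$. So $\ddot X$ has exactly two zeros per turn, and Rolle's theorem bounds the zeros of $\dot X$ from above. For $j=1$ there is an additional drift $O(\sqrt\kappa)$. After a bounded number of turns the oscillation exceeds it, and $\dot X$ changes sign twice per turn.

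From amplitude $\delta$ onwards, (14) converges to its limit with constant $\nu=-\cos\psi<0$. That equation has no closed orbit. To see this, put $V=\dot{\tilde x}$. The line $V=-\frac12$ is crossed only downwards, and above it

$$\frac d{d(\Omega t)}\left[\tfrac12\tilde x^2+\tfrac12V-\tfrac14\ln(1+2V)\right]=\frac{-2\nu V^2}{1+2V}\ge0.$$

The only rest point is a source. If $\tilde x$ stayed bounded, then so would $V$, because $V+2\nu\tilde x+\tilde x^2$ has derivative $-\tilde x$. The Poincaré-Bendixson theorem rules this out.

The orbit therefore leaves $\mathcal B$ in a bounded scaled time. It has only boundedly many further maxima, since the zeros of $V$ are simple in the limit. Letting $\delta\to0$ proves (4).

Finally, $Z-\xi=\frac12p_1\zeta+o(\sqrt\kappa)$ throughout the visit, and the smallest value of $\zeta$ is

$$\big(2(\cos\theta-\cos\psi)/B_1+o(1)\big)\,\Omega.$$

Together with (8), this proves (3).

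### 5.4 The neighbourhood of the Hopf bifurcation

By (i), it remains to prove (iii) along sequences with $\theta\to\pi/2$. Step 1 is unchanged.

Let $\zeta_0=e^{-\tau_0}$ correspond to $\nu=1/10$, and consider the wedge

$$|\operatorname{Im}\tau|\le\operatorname{Re}(\tau-\tau_0).$$

In it, $\lambda_1$ and $\lambda_2$ are close to $i\Omega$ and $-i\Omega$. Mode 3 is damped along segments from $\tau_0$. Modes 1 and 2 are damped coming from infinity in the directions $-e^{-i\pi/4}$ and $-e^{i\pi/4}$ respectively.

By Cauchy's estimate, the remainder in (11) has Lipschitz constant $O(\varrho)$ on good values. Variation of constants along these paths is therefore a contraction in the norm $\sup|v_j|/|\zeta|^2$. For each real $v_3(\tau_0)$ of modulus at most $\sigma\zeta_0^2/2$, it gives a solution that is good throughout the wedge. These solutions are real on the real axis and tend to the fixed point. They meet the section $\zeta=\zeta_0$ in a curve that is a graph over $v_3$.

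Suppose an orbit violates (iii). Within the centre manifold, the fixed point has a one-dimensional stable manifold. The orbit must lie on the strong stable leaves of the branch with $Z<\xi$, and it is exponentially close to that branch.

The solutions just constructed lie on the same surface of leaves. Near $U(\zeta_0)$ this surface meets the section in a single graph over $v_3$, which is therefore their curve. So the orbit crosses the section on that curve. Since $Z$ is monotone, this is the crossing already reached in Step 1. Hence the orbit is good on the wedge.

Now repeat the last construction of Step 3, starting from a spiral inside the wedge. Because $\cos\theta\to0$, we have $\pi/3-o(1)\le\alpha\le2\pi/3+o(1)$ on all the spirals. On them

$$\operatorname{Re}(\mu e^{-i\pi/4})>0,\qquad \operatorname{Re}(\mu^{-1}e^{-i\pi/4})<0,$$

and on the ray $\operatorname{Re}\nu<0$. The directions of damping are thus the same as before. Again $\Gamma$ continues to the sector, contrary to Lemma 2. This completes the proof of the theorem. ∎

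## 6. Discussion and conclusions

By (15), successive small oscillations grow by the factor $\exp(2\pi\cot\psi)$. The scaling relation of [1] uses $\exp(2\pi\rho/\omega)=\exp(2\pi\cot\theta)$ instead. Equation (2) gives

$$e^{-1-\theta\omega/\rho}<2(\cos\theta-\cos\psi)<e^{-\theta\omega/\rho}.$$

When $\rho/\omega$ is small, the difference between $\psi$ and $\theta$ is therefore exponentially small in $\omega/\rho$, and so is the gap (3). This explains why the eigenvalues of the fixed point work well in that relation, and why the sequence looks homoclinic. The fitted initial amplitude is replaced by the level, of order $\kappa$, at which the oscillation first overtakes the slow drift.

Softening of $\rho/\omega$ increases $s$ and narrows the gap, but it is not what prevents the connection. Each pulse resets the orbit onto the single curve $\Gamma$. A direct connection would force $\Gamma$ to coincide with the sectorial solution $\eta_+$, and this can happen only for a discrete set of ratios $\gamma$.

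For the values used in [1], with $m=1.4$, one has $\kappa\simeq0.045$ and $\gamma\simeq0.25$, while the theorem gives $\gamma_c>0.27$. The ratio of time scales is thus in the range treated. The theorem is asymptotic in $\kappa$, however, and does not certify that particular finite value.

Some questions remain open. We have not decided whether $\mathcal E$ is empty, or which of the orbits described are periodic. Nor have we excluded homoclinic orbits that reach the saddle focus only after further oscillations or canard segments.
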